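# A quantitative Duval–Sibony theorem on every projective manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every closed positive (1,1)-current in a Kähler class satisfies Guedj's condition (C). It follows that every such current in an ample class is a limit of divisors whose supports converge in the Hausdorff metric. From this we obtain the exact exponential rate in Tiba's extremal problem for an arbitrary compact set. For isotropic submanifolds we prove a complete asymptotic expansion, with no Bohr–Sommerfeld hypothesis, which answers Tiba's question on projective manifolds. Finally, we show that the union of any two Lagrangian submanifolds is rationally convex, whereas the union of three, or the image of a Lagrangian immersion, need not be.

## 1. Results

Let $M$ be a connected projective manifold of dimension $n$, and let $(L,h)$ be a positive line bundle with Chern form $\omega$. We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that $[Z(f)]=k\omega+dd^c\log|f|^2$ for $f\in H^0(M,L^k)$. Integrals over $M$ use $\omega^n/n!$. Submanifolds are $C^\infty$, compact and without boundary.

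A compact set $K$ is *rationally convex* if every point outside it lies on a positive divisor missing $K$. In $\mathbb C^n$ one uses algebraic hypersurfaces. Duval and Sibony [DS] proved that isotropic submanifolds of $\mathbb C^n$ are rationally convex, and Guedj [Gu] proved the same in $M$. Seeking a quantitative version, Tiba [T1] studied the reciprocal of
$$\mathcal C_k(K)=\inf\Big\{\int_M|f|^2:\ f\in H^0(M,L^k),\ |f|\ge1\text{ on }K\Big\}.$$
For a Bohr–Sommerfeld Lagrangian $X$ he proved $\mathcal C_k(X)\sim \mathrm{Vol}(X)(2k)^{-n/2}$. He asked whether there is a full asymptotic expansion.

### 1.1. Arbitrary compact sets

Demailly [D1] approximated closed positive (1,1)-currents $T$ weakly by divisors. In $\mathbb C^n$, Duval and Sibony showed that the supports can also be made to converge, and they described rational hulls by currents.

Guedj [Gu] extended the approximation theorem to certain homogeneous manifolds. On general projective manifolds he needed further hypotheses, chiefly **condition (C)**: for each compact $K$ disjoint from $\operatorname{supp}T$, the hull
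$$\widehat K^T=\{x:\ \rho(x)\le\sup\nolimits_K\rho\ \text{ for all admissible }\rho\}$$
is relatively compact in $M\setminus\operatorname{supp}T$. Here $\rho$ is admissible if $dd^c\rho\ge-T$ and $e^{\rho+p}$ is continuous for local potentials $p$ of $T$.

Condition (C) was known on homogeneous manifolds. Whether it holds for every current in an ample class is posed as an open question in [Bo]. The answer is yes.

**Theorem 1.** *Let $(M,\omega)$ be any compact Kähler manifold. Let $T=\omega+dd^cu\ge0$ have support $S$, and let $K$ be a compact set disjoint from $S$. Then there is $v\in C^\infty(M)$ with*
$$\omega+dd^cv>0,\qquad v<u\ \text{ on }K,\qquad v>u\ \text{ on }S.$$

The function $\rho=v-u$ is admissible, and $\{\rho\le0\}$ is a compact subset of $M\setminus S$. So $T$ satisfies (C).

**Theorem 2.** *Let $T=\omega+dd^cu$ be any closed positive current in $c_1(L)$, with support $S$. There are $k_j\to\infty$ and $f_j\in H^0(M,L^{k_j})$ such that:*

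1. *$k_j^{-1}\log|f_j|^2\to u$ in $L^1(M)$ and uniformly on compact subsets of $M\setminus S$;*
2. *$k_j^{-1}[Z(f_j)]\to T$ weakly, and $Z(f_j)\to S$ in the Hausdorff metric;*
3. *$k_j^{-1}\operatorname{ord}_xf_j$ tends to the Lelong number $\nu(T,x)$, for every $x$.*

*Moreover, if $K$ is compact and disjoint from $S$, then every $a\in S$ lies on a divisor of some $L^k$ that misses $K$.*

The last assertion extends the Duval–Sibony description of rational hulls to all projective manifolds. Its quantitative form is the following. For a nonempty compact set $K$, put
$$\gamma(K)=\inf\big\{\sup\nolimits_Mu-\min\nolimits_Ku:\ u\text{ is }\omega\text{-psh},\ \ \omega+dd^cu=0\text{ near }K\big\}.$$

**Corollary 3.** *Some $\mathcal C_k(K)$ is finite if and only if $\gamma(K)<\infty$. In that case, along the $k$ for which it is finite,*
$$\lim_{k\to\infty}\tfrac1k\log\mathcal C_k(K)=\gamma(K).$$
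*A real-analytic submanifold $X$ has $\gamma(X)=0$ if and only if it is isotropic.*

### 1.2. The complete expansion

Let $X$ be isotropic, of dimension $d\ge1$ and volume $V$. The class $c_1(L|_X)$ has finite order $q$, and $\mathcal C_k(X)=\infty$ unless $q\mid k$.

Let $\mathcal H$ be the space of real harmonic 1-forms on $X$, and let $\Gamma\subset\mathcal H$ be the lattice of forms with periods in $2\pi\mathbb Z$. For $q\mid k$ put
$$\mathcal A_k=\{\alpha\in\mathcal H:\ L^k|_X\text{ has a unit section }\zeta\text{ with }\nabla\zeta=i\alpha\,\zeta\}.$$
This is a coset of $\Gamma$, and it records the holonomy of $L^k|_X$.

Let $B$ be the second fundamental form of $X$ and $H=\operatorname{tr}B$. Put
$$\Theta(a,b,c)=\langle B(a,b),Jc\rangle,\qquad \eta(a)=\langle H,Ja\rangle,\qquad \mathcal R(t)=R^M(t,Jt,Jt,t).$$
The tensor $\Theta$ is symmetric because $X$ is isotropic. Let $\eta^\perp$ be the coclosed part of $\eta$. Let $\overline{\mathcal R}$ be the mean of $\mathcal R(t)$ for a standard Gaussian vector $t\in T_xX$. Writing Sc for scalar curvature, put
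$$W=-\tfrac14\mathrm{Sc}_M+\tfrac13\mathrm{Sc}_X+\tfrac1{24}\overline{\mathcal R}-\tfrac1{12}|H|^2-\tfrac16\big(|B|^2-|\Theta|^2\big).$$
For Lagrangian $X$, the Gauss equation reduces this to $W=-\frac3{16}\mathrm{Sc}_M+\frac14\mathrm{Sc}_X-\frac1{12}|B|^2$.

**Theorem 4.** *There are real polynomials $P_j$ on $\mathcal H$ and a number $R>0$ such that, for every $N$, as $k\to\infty$ with $q\mid k$,*
$$\mathcal C_k(X)=\frac{V}{2^{d/2}k^{n-d/2}}\Big(1+\min_{\alpha\in\mathcal A_k,\ \|\alpha\|\le R}\ \sum_{j=1}^N\frac{P_j(\alpha)}{k^j}+O(k^{-N-1})\Big).$$
*The first polynomial is*
$$P_1(\alpha)=\frac1{2\pi V}\int_X\big(|\alpha+\tfrac12\eta^\perp|^2+W\big).$$

If $X$ is Bohr–Sommerfeld, then $\mathcal A_k=\Gamma$ for all $k$. The minimum is then over a fixed finite set, and for large $k$ it is attained at the lexicographically smallest sequence $(P_j(\alpha))_j$. So $\mathcal C_k(X)$ and its reciprocal have ordinary asymptotic series, which answers Tiba's question.

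In general the holonomy first appears in the second term. For the equator of $\mathbb P^1$, for example, $\mathcal C_k=2^k/\big((k+1)\binom{k}{\lfloor k/2\rfloor}\big)$. The relative correction is $-\frac3{4k}$ for even $k$ and $-\frac1{4k}$ for odd $k$, as the formula for $P_1$ predicts.

Expansions of prescribed Lagrangian and isotropic states were known [BPU, Io], and Tiba [T2] recently computed the first correction for Lagrangian states. Theorem 4 requires a matching lower bound over all sections, under a nonconvex constraint.

### 1.3. Singular Lagrangians

Immersed Lagrangians are known to be rationally convex when their singularities are transverse double points [Ga] or quadratic self-tangencies [DG]. Mitrea [Mi] gave a criterion for finitely many self-intersection points. We allow arbitrary intersections.

**Theorem 5.**

*(a) The union of any two Lagrangian submanifolds of $(M,\omega)$, or of $\mathbb C^n$ with any Kähler form, is rationally convex.*

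*(b) For $n\ge2$ there are three embedded Lagrangian tori in standard $\mathbb C^n$ whose union is not rationally convex. This union is the image of a $C^\infty$ Lagrangian immersion of one torus.*

### 1.4. Standard tools

For $a\in M$, let $\psi_a\le0$ be smooth off $a$ and equal to $n\log|z-a|^2$ near $a$.

**(H)** [D2] Suppose $\omega+dd^cw\ge c\,\omega$ with $c>0$. For large $k$, uniformly in $a$, every $\bar\partial$-closed $L^k$-valued (0,1)-form $\sigma$ equals $\bar\partial r$ for some $r$ with
$$\int|r|^2e^{-kw-\psi_a}\le\int|\sigma|^2e^{-kw-\psi_a},$$
provided the right side is finite. If $\sigma=0$ near $a$, then $r(a)=0$.

**(R)** [D3, BK] On a compact Kähler manifold, every $\omega$-psh function is a decreasing limit of smooth strictly $\omega$-psh functions.

**(K)** [BBS] The Bergman kernel $\Pi_k$ of $H^0(M,L^k)$ is $O(k^{-\infty})$ off any neighbourhood of the diagonal. Near the diagonal, in a holomorphic frame $e$ with $|e|^2=e^{-\varphi}$,
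$$\Pi_k(x,y)=k^ne^{k\tilde\varphi(x,y)}\Big(1+\sum_{j=1}^Nb_j(x,y)k^{-j}\Big)e(x)^k\otimes\overline{e(y)}^k+O(k^{n-N-1}).$$
Here $\tilde\varphi$ is an almost sesquiholomorphic extension of $\varphi$, the $b_j$ are smooth, and $b_1(x,x)=\mathrm{Sc}_M/8\pi$.

## 2. Proof of Theorem 1

In $\mathbb C^n$, Duval and Sibony detect the support by comparing a potential with its convolution. Convolutions in different charts do not agree well enough to be glued. We instead maximize the mean over *all* small holomorphic discs, so that a change of chart only changes the radius by a bounded factor. A Legendre transform, as in Demailly's regularization [D4], turns that factor into a small additive error.

Normalize $u\le0$. The function $u$ is smooth off $S$. We may assume $K\neq\emptyset$.

**Fixed data.** Choose finitely many coordinate balls $U_i\Subset V_i\Subset B_i$ such that the $U_i$ cover $M$. On $B_i$ write $\omega=dd^c\varphi_i$ and $p_i=\varphi_i+u$. Let $B_i(z,t)$ denote the closed ball of centre $z$ and radius $t$ in the $i$-th chart. Choose $\Lambda\ge1$ and $\delta>0$ such that
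$$B_i(z,t/\Lambda)\subset B_j(z,t)\subset B_i\cap B_j\qquad(z\in V_i\cap V_j,\ t\le\delta),$$
and such that $B_i(z,\delta)\cap S=\emptyset$ for all $z\in V_i$ in a neighbourhood of $K$.

Choose smooth functions $\tau_i\le0$, equal to $0$ on $U_i$ and to $-\log\Lambda$ outside a compact subset of $V_i$. Fix $C_0>0$ with $dd^c\tau_i\ge-C_0\omega$ for all $i$. Then fix
$$A>1+C_0\max\nolimits_K|u|.$$

**Local functions.** For $z\in V_i$ and $0<t<\delta$, put
$$E_i(z,t)=\sup_\sigma\frac1{2\pi}\int_0^{2\pi}p_i(\sigma(e^{i\theta}))\,d\theta\ \ge\ p_i(z).$$
The supremum is over holomorphic maps $\sigma:\overline{\mathbb D}\to B_i(z,t)$ with $\sigma(0)=z$.

For any complex $\lambda$ with $|\lambda|=t$, these discs are exactly the maps $z+\lambda\xi$, where $\xi(0)=0$ and $|\xi|\le1$. For fixed $\xi$ the mean is psh in $(z,\lambda)$. Hence the upper semicontinuous regularization $E_i^*(z,|\lambda|)$ is psh in $(z,\lambda)$.

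Kiselman's minimum principle [Ki] says that if a function is psh on the product of a ball and a left half-plane, and is independent of the imaginary part of the last variable, then its infimum over that variable is psh. We apply it with last variable $\log\lambda$. For every $\varepsilon>0$, it shows that
$$v_i(z)=\inf_{0<t<\delta}\Big(E_i^*(z,t)+\varepsilon\log\frac\delta t\Big)-\varphi_i(z)\ \ge\ u(z)$$
is $\omega$-psh on $V_i$. These functions have three properties.

*(i) $v_i=u$ on $K\cap V_i$.* Near $K$, the function $p_i$ is pluriharmonic on the balls involved, so $E_i^*=p_i$ there.

*(ii) $v_i\le v_j+\varepsilon\log\Lambda$ on $V_i\cap V_j$.* A disc admissible for $E_i(z,t/\Lambda)$ is admissible for $E_j(z,t)$. The difference $p_i-p_j=\varphi_i-\varphi_j$ is pluriharmonic, so its mean over the disc is its value at $z$. Therefore
$$E_i(z,t/\Lambda)-\varphi_i(z)\le E_j(z,t)-\varphi_j(z).$$
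This inequality passes to the regularizations. Taking infima gives (ii).

*(iii) For a suitable $\varepsilon$, we have $v_i\ge u+\varepsilon A$ on $S\cap U_i$.* Put $t_0=\delta e^{-A}$. Let $m_i(z)$ be the mean of $p_i$ over $B_i(z,t_0)$ minus its mean over $B_i(z,t_0/2)$. This function is continuous. It is positive on $S$, because $\Delta p_i$ charges every neighbourhood of a point of $S$. So there is $m>0$ with $m_i\ge m$ on $S\cap\overline U_i$ for all $i$.

A mean over a ball is an average of means over linear discs. Hence $E_i(z,t)\ge p_i(z)+m$ for $z\in S\cap U_i$ and $t\ge t_0$. For $t\le t_0$ we have $\varepsilon\log(\delta/t)\ge\varepsilon A$. Thus (iii) holds with $\varepsilon=m/A$.

**Gluing.** Put
$$w(z)=\max_{i:\,z\in V_i}\big(v_i(z)+\varepsilon\tau_i(z)\big).$$
By (ii), near $\partial V_i$ the $i$-th term is dominated by the $j$-th term for any $j$ with $z\in U_j$. So $w$ is locally a maximum over a fixed set of indices, and it is $(1+C_0\varepsilon)\omega$-psh. By (i) and (iii), $w=u$ on $K$ and $w\ge u+\varepsilon A$ on $S$.

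The function
$$w'=\frac{w-\varepsilon(A-1)}{1+C_0\varepsilon}$$
is $\omega$-psh. On $K$,
$$(1+C_0\varepsilon)(w'-u)=\varepsilon(C_0|u|-A+1)<0.$$
On $S$ we have $w'\ge u+\varepsilon/(1+C_0\varepsilon)$, since $u\le0$.

Apply (R) to $w'$. Every approximant exceeds $u$ on $S$. By compactness, a sufficiently late one is smaller than $u$ on $K$. ∎

## 3. Proofs of Theorem 2 and Corollary 3

The $\bar\partial$ argument follows the scheme of [DS, Gu], with Theorem 1 supplying the weight.

Fix a compact set $K\subset M\setminus S$, a point $a\in S$, and $v$ as in Theorem 1. The function $\rho=v-u$ is lower semicontinuous on $M$, and it is smooth and strictly psh off $S$. Choose a regular value $c\in(0,\min_S\rho)$. Then $U=\{\rho<c\}\Subset M\setminus S$ is a smoothly bounded Stein open set containing $K$.

**Step 1: sections on $U$.** The metric $he^{-u}$ is flat on $U$. So $c_1(L|_U)$ is torsion, and some power $L^\ell|_U$ has a smooth section $\zeta$ of unit length for the flat metric.

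Let $\beta_1,\dots,\beta_b$ be closed real forms representing a basis of $2\pi H^1(U,\mathbb Z)$. For $k\in\ell\mathbb N$, multiplying $\zeta^{k/\ell}$ by a circle-valued function gives a unit section $\zeta_k$ whose connection form is $i\sum c_l\beta_l$, with $0\le c_l<1$. Solve $\bar\partial G_l=i\beta_l^{0,1}$ on $U$. Then $s_k=e^{-\sum c_lG_l}\zeta_k$ is holomorphic, and
$$C^{-1}\le|s_k|^2e^{-ku}\le C\quad\text{on }\{\rho\le c/2\},\tag{1}$$
with $C$ independent of $k$.

**Step 2: global sections.** Fix $0<t<1$ and put $w=u+t\rho=(1-t)u+tv$. Since $\omega+dd^cw\ge t(\omega+dd^cv)$, (H) applies to $w$.

Take a cutoff $\chi$ equal to $1$ on $\{\rho\le c/4\}$ and supported in $\{\rho<c/2\}$. By (1) and (H), for large $k$ we can solve $\bar\partial r_k=s_k\bar\partial\chi$ with
$$r_k(a)=0,\qquad\int|r_k|^2e^{-kw}\le Ce^{-ktc/4}\le1.$$

We also need a section that is large on $S$. Let $(\sigma_l)$ be an orthonormal basis of the holomorphic sections in $L^2(e^{-kw})$. Demailly's estimate [D3] gives $\sum|\sigma_l|^2\ge C^{-1}e^{kw}$ for large $k$. To prove it, extend from a point $x$ to a coordinate ball by the Ohsawa–Takegoshi theorem, cut off, and correct by (H) with pole at $x$.

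For $g$ uniformly distributed on the unit sphere of this space, the mean of $\log|g(x)|^2$ is $\log\sum|\sigma_l(x)|^2-O(\log k)$, because the dimension is $O(k^n)$. Hence there is a holomorphic $g_k$ with
$$\int|g_k|^2e^{-kw}=1,\qquad\int\log|g_k|^2\ge k\int w-O(\log k).$$
Put $F_k=\chi s_k-r_k+e^{i\theta}g_k$. Averaging over $\theta$ and using Jensen's formula, we can choose $\theta$ so that $\int\log|F_k|^2\ge\int\log|g_k|^2$.

**Step 3: behaviour on $K$.** Choose $c'>0$ with $K\subset\{\rho<-c'\}$. On this open set, $r_k/s_k$ and $g_k/s_k$ are holomorphic. By (1), their squared $L^2$ norms there are $O(e^{-ktc'})$, so they tend to $0$ uniformly on $K$.

It follows that $k^{-1}\log|F_k|^2\to u$ uniformly on $K$. Also, for large $k$, the section $\chi s_k-r_k$ vanishes at $a$ and nowhere on $K$. This proves the last assertion of Theorem 2.

**Step 4: behaviour on $M$.** Put $\bar w=\max(u,w)$ and $\phi_k=k^{-1}\log|F_k|^2-\bar w$. We have $\int e^{k\phi_k}\le C$, so $\int\phi_k^+\le C/k$. We also have $\int\phi_k\ge-\|\bar w-w\|_{L^1}-o(1)$. Hence
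$$\big\|k^{-1}\log|F_k|^2-u\big\|_{L^1}\le\|\bar w-w\|_{L^1}+\|\bar w-u\|_{L^1}+o(1)=t\|\rho\|_{L^1}+o(1).$$
Since $F_k\in L^2(e^{-kw})$, the sub-mean inequality gives
$$\operatorname{ord}_xF_k\ge k(1-t)\nu(T,x)-n.\tag{2}$$

Now let $K$ run through an exhaustion of $M\setminus S$. For each $K$, choose $t$ small and then $k$ large. This gives assertion 1, and weak convergence of the divisors follows.

The divisors eventually avoid each compact subset of $M\setminus S$. By weak convergence they eventually meet each open set that meets $S$. This proves assertion 2. Assertion 3 follows from (2) and the upper semicontinuity of Lelong numbers under weak limits. ∎

**Proof of Corollary 3.** Define $c_k$ like $\mathcal C_k(K)$, with $\sup_M|f|^2$ in place of the integral. Then $\mathcal C_k\le Cc_k$, and $c_k\le Ck^n\mathcal C_k$ by (K). Also $1\le c_{k+l}\le c_kc_l$. By Fekete's lemma, the limit along the semigroup $\{k:c_k<\infty\}$ exists and equals $\inf_kk^{-1}\log c_k$.

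If $f$ has no zero on $K$, then $u=k^{-1}\log|f|^2$ competes in the definition of $\gamma(K)$. So $\gamma(K)\le\inf_kk^{-1}\log c_k$. Conversely, apply Theorem 2 to any competitor $u$. Uniform convergence on $K$ and Hartogs' lemma give $\inf_kk^{-1}\log c_k\le\sup_Mu-\min_Ku$.

If $X$ is isotropic, then $\gamma(X)=0$ by Theorem 4. Conversely, let $X$ be real analytic with $\gamma(X)=0$. Take competitors $u_j\le0$ with $\min_Xu_j\to0$. Let $D\subset X$ be a disc with real-analytic boundary $\sigma(\theta)$. Complexify $\sigma$, and put
$$m_j(s)=\int u_j(\sigma(\theta+is))\,d\theta.$$
On a fixed interval we have $m_j\le0$ and $m_j''\ge-C$, while $m_j(0)\to0$. Hence $m_j'(0)\to0$. By Stokes' theorem, $m_j'(0)$ is a fixed nonzero multiple of $\int_Ddd^cu_j=-\int_D\omega$. So $\int_D\omega=0$ for every such disc, and $X$ is isotropic. ∎

## 4. Proof of Theorem 4

Put $\kappa_k=2^{d/2}k^{n-d/2}$ and $(f,f')_k=\kappa_k\int_M\langle f,f'\rangle$, with norm $\|\cdot\|_k$. In this section, unmarked integrals and $L^2$ norms are over $X$. For a section $\psi$ of $L^k|_X$, put
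$$\Sigma_k\psi=\kappa_k^{-1}\int\Pi_k(\cdot,y)\psi(y)\,dy,\qquad A_k\psi=(\Sigma_k\psi)|_X.$$
The operator $A_k$ is self-adjoint. The reproducing property gives
$$(f,\Sigma_k\psi)_k=\int\langle f,\psi\rangle\qquad(f\in H^0(M,L^k)).\tag{3}$$
For $\alpha\in\mathcal H$ and $g\in H^1(X)$, put
$$Q_\alpha(g)=\int|dg+i(\alpha+\tfrac12\eta)g|^2+W|g|^2,$$
and let $\mathcal L_\alpha$ be the differential operator of this form.

### 4.1. The operator $A_k$

The next lemma is the usual stationary phase expansion [BPU, Io]. For Lagrangian $X$, its first coefficient agrees with [T2].

**Lemma 6.** *There are formally self-adjoint differential operators $D_j(\alpha)$, polynomial in $\alpha$, with $D_1(\alpha)=-\mathcal L_\alpha/2\pi$, such that the following holds. If $\zeta$ is a unit section of $L^k|_X$ with $\nabla\zeta=i\alpha\zeta$, then*
$$A_k(g\zeta)=\Big(g+\sum_{j=1}^Nk^{-j}D_j(\alpha)g\Big)\zeta+O(k^{-N-1})$$
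*uniformly on $X$, for $\alpha$ and $g$ in bounded subsets of $\mathcal H$ and $C^\infty(X)$.*

*Proof.* Use a local parallel unit frame of $L|_X$ and geodesic coordinates $t$ on $X$ centred at $x$. By (K), up to negligible errors $A_k$ acts by
$$g\mapsto(k/2)^{d/2}\int e^{-k\Phi_x(t)}\,(1+b_1/k+\cdots)\,g(t)\,\big(1-\tfrac16\mathrm{Ric}_X(t,t)+\cdots\big)\,dt.$$

To find $\Phi_x$, take Kähler normal coordinates and a normal frame $e$ at $x$. Then
$$\varphi=\pi|z|^2-\tfrac\pi8\mathcal R(z)+O(|z|^5),\qquad\tilde\varphi(x,z)=O(|z|^5).$$
The parallel frame is $e^{i\vartheta}e/|e|$, where $d\vartheta=\operatorname{Im}\partial\varphi|_X$ and $\vartheta(x)=0$. Thus $\Phi_x=\varphi/2-i\vartheta+O(|t|^5)$.

A unit-speed geodesic of $X$ has the form $sa+\frac{s^2}2B(a,a)+\frac{s^3}6b+\cdots$. Constancy of its speed gives $\langle a,b\rangle=\frac12\mathcal R(a)-|B(a,a)|^2$. Substituting, we get
$$\operatorname{Re}\Phi_x=\tfrac\pi2|t|^2+\tfrac\pi{48}\mathcal R(t)-\tfrac\pi{24}|B(t,t)|^2+O(|t|^5),\qquad \operatorname{Im}\Phi_x=-\tfrac\pi6\Theta(t,t,t)+O(|t|^4).$$

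Rescale $t$ by $(\pi k)^{-1/2}$ and expand. Half-integer powers of $k$ vanish by parity. The coefficients are differential operators $D_j$, and they are formally self-adjoint because $A_k$ is self-adjoint. The Gaussian moments needed for $D_1$ are
$$\mathbb E\,[\Theta(t,t,t)\,dg(t)]=3\langle\eta,dg\rangle,\qquad \mathbb E\,\Theta(t,t,t)^2=6|\Theta|^2+9|\eta|^2,\qquad \mathbb E|B(t,t)|^2=|H|^2+2|B|^2.$$
They give
$$2\pi D_1g=-d^*dg+i\langle\eta,dg\rangle-(W+\tfrac14|\eta|^2+ir)g$$
with $r$ real. Self-adjointness forces $r=\frac12d^*\eta$, so $2\pi D_1=-\mathcal L_0$.

Finally, write $\alpha=d\phi$ locally and put $D_j(\alpha)=e^{-i\phi}D_je^{i\phi}$. ∎

### 4.2. A lower bound for all sections

Define a Hermitian form on $H^0(M,L^k)$ by
$$Q^k(f)=2\pi k\big(\|f\|_k^2-\|f\|^2\big).$$

**Lemma 7.** *Let $\alpha_k\in\mathcal A_k$ converge to $\alpha$ along a sequence of $k$, and let $\zeta_k$ be corresponding unit sections.*

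*(a) There is $C$ such that $Q^k(f)\ge-C\|f\|^2$ for all $f$ and all large $k$.*

*(b) Suppose $f_k|_X=g_k\zeta_k$, with $\|g_k\|$ and $Q^k(f_k)$ bounded above. Then along a subsequence $g_k\to g$ in $L^2$, where $g\in H^1(X)$ and $\liminf Q^k(f_k)\ge Q_\alpha(g)$.*

*Proof.* Write the kernel of $A_k$ in the frame $\zeta_k$ as $a_k\tau_k$, with $a_k\ge0$ and $|\tau_k|=1$. The formula for $\Phi_x$ gives $\int a_k(x,y)\,dy=1+O(1/k)$. It also gives
$$a_k\ge ck^{d/2},\qquad\tau_k=1+O(k^{-1/2})\qquad\text{when }\operatorname{dist}(x,y)\le k^{-1/2}.$$

Let $f|_X=g\zeta_k$. Expanding $\|f-\Sigma_k(f|_X)\|_k^2\ge0$ by means of (3), we obtain
$$\|f\|_k^2-\|g\|^2\ \ge\ \|g\|^2-\int\langle A_kf,f\rangle\ \ge\ \frac12\iint a_k\,|g(x)-\tau_kg(y)|^2-\frac Ck\|g\|^2.$$
Consequently
$$\mathcal E_k(g):=k^{1+d/2}\iint_{\operatorname{dist}(x,y)\le k^{-1/2}}|g(x)-g(y)|^2\ \le\ C'\big(Q^k(f)+C\|g\|^2\big).$$
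This proves (a).

For (b) we first argue as in [BBM]. Let $\tilde g$ be a mollification of $g$ at scale $k^{-1/2}$ that preserves constants. By Cauchy–Schwarz,
$$k\|g-\tilde g\|^2+\|d\tilde g\|^2\le C\mathcal E_k(g).$$
Rellich's theorem now gives the convergent subsequence, with limit in $H^1$.

Let $\psi\in C^\infty(X)$ and $f_k'=\Sigma_k(\psi\zeta_k)$. By (3) and Lemma 6,
$$Q^k(f_k,f_k')\to Q_\alpha(g,\psi),\qquad Q^k(f'_k)\to Q_\alpha(\psi).$$
Applying (a) to $f_k-f_k'$ gives
$$\liminf Q^k(f_k)\ge2\operatorname{Re}Q_\alpha(g,\psi)-Q_\alpha(\psi)-C\|g-\psi\|^2.$$
Let $\psi\to g$ in $H^1$. ∎

### 4.3. Formal critical points and the upper bound

Write $\eta=\eta^\perp-2d\theta_0$. With $\hbar$ a formal variable, put
$$G_\alpha=\Big(1+\sum_j\hbar^jD_j(\alpha)\Big)^{-1}=1+\frac\hbar{2\pi}\mathcal L_\alpha+\cdots.$$
We construct a real series $\theta=\theta_0+\sum_{j\ge1}\hbar^j\theta_j$ for which
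$$w:=e^{-i\theta}G_\alpha e^{i\theta}$$
is real. The function $w$ plays the role of a Lagrange multiplier.

For $\beta=\alpha+\frac12\eta+d\theta$ we have
$$e^{-i\theta}\mathcal L_\alpha e^{i\theta}=|\beta|^2+W+i\,d^*\beta.$$
So the coefficient of $\hbar$ in $\operatorname{Im}w$ vanishes. The coefficient of $\hbar^{j+1}$ is $\frac1{2\pi}d^*d\theta_j$ plus an expression in $\alpha,\theta_0,\dots,\theta_{j-1}$. That expression has mean zero on each component of $X$, because $G_\alpha$ is formally self-adjoint. We can therefore solve successively for the $\theta_j$, with mean zero on each component. They are polynomial in $\alpha$.

Define the $P_j$ by
$$\int w=V\Big(1+\sum_jP_j(\alpha)\hbar^j\Big).$$
Since
$$w=1+\frac\hbar{2\pi}\big(|\alpha+\tfrac12\eta^\perp|^2+W\big)+\cdots,\tag{4}$$
the polynomial $P_1$ is as stated.

Fix $N\ge1$. Truncate $\theta$ and $w$ after order $N$, set $\hbar=1/k$, and keep the same names. For $\alpha\in\mathcal A_k$ with unit section $\zeta$, put $f_*=\Sigma_k(we^{i\theta}\zeta)$. Lemma 6 and (3) give
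$$f_*|_X=\big(1+O(k^{-N-1})\big)e^{i\theta}\zeta,\qquad\|f_*\|_k^2=\int w+O(k^{-N-1}).\tag{5}$$
After rescaling $f_*$ by a factor $1+O(k^{-N-1})$, we obtain
$$\kappa_k\mathcal C_k(X)\le\int w+O(k^{-N-1}),\tag{6}$$
uniformly for bounded $\alpha\in\mathcal A_k$.

Choose $R_0$ so that every coset of $\Gamma$ meets the ball of radius $R_0$. Since $P_1\to+\infty$ at infinity, we can choose $R$ so that every minimizer of $P_1$ on any coset has norm less than $R$.

### 4.4. The matching lower bound

Let $f_k$ attain $\mathcal C_k(X)$. We show that every sequence of $k$ has a subsequence along which
$$\|f_k\|_k^2\ge\int w-O(k^{-N})\tag{7}$$
for some $\alpha_k\in\mathcal A_k$ of norm at most $R$. Since $N$ is arbitrary, this and (6) prove the theorem. We pass to subsequences freely.

**Step 1: locating the minimizer.** Choose $\alpha_k'\in\mathcal A_k$ converging to some $\alpha'$, and write $f_k|_X=g_k\zeta_k'$. By (6),
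$$Q^k(f_k)+2\pi k\int(|g_k|^2-1)=2\pi k(\|f_k\|_k^2-V)\le2\pi V\min_{\alpha'+\Gamma}P_1+o(1).$$
The integrand on the left is nonnegative. By Lemma 7(a), $\|g_k\|$ is bounded and $\int(|g_k|^2-1)=O(1/k)$. By Lemma 7(b), $g_k\to g$ in $L^2$, where $g\in H^1$, $|g|=1$ almost everywhere, and
$$Q_{\alpha'}(g)\le2\pi V\min_{\alpha'+\Gamma}P_1.$$

The real $L^2$ form $\xi=-i\bar g\,dg$ is closed, since $d\bar g\wedge dg=\xi\wedge\xi=0$. If $\phi$ is a local primitive of $\xi$, then $ge^{-i\phi}$ is constant. Hence $\xi=\lambda+d\phi$ globally, with $\lambda\in\Gamma$ and $\phi\in H^1$. By orthogonality,
$$Q_{\alpha'}(g)=2\pi VP_1(\alpha'+\lambda)+\|d(\phi-\theta_0)\|^2.$$
So $\alpha=\alpha'+\lambda$ minimizes $P_1$ on its coset, and $\phi-\theta_0$ is locally constant.

Put $\alpha_k=\alpha_k'+\lambda$. Its norm is less than $R$ for large $k$. For suitable corresponding unit sections $\zeta_k$, we have shown that
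$$f_k|_X=(1+v_k)e^{i\theta}\zeta_k,\qquad\delta_k:=\|v_k\|\to0.$$
Adjusting the constant phase of $\zeta_k$ by $o(1)$ on each component, we may assume that $\operatorname{Im}v_k$ has mean zero on each component.

**Step 2: stability.** Form $f_*$ using $\alpha_k$ and $\zeta_k$. On $X$ put
$$p_k=|f_k|^2-1=2\operatorname{Re}v_k+|v_k|^2\ge0.$$
By (3), $(f_k,f_*)_k=\int w(1+v_k)$. Together with (5), this gives
$$\|f_k\|_k^2-\int w=\int wp_k+\|f_k-f_*\|_k^2-\int w|v_k|^2+O(k^{-N-1}).\tag{8}$$
So (7) follows once we show that $\delta_k^2=O(k^{-N})$.

Suppose instead that $k^{-N}=o(\delta_k^2)$ along a subsequence. Put $F_k=(f_k-f_*)/\delta_k$, so that $\|F_k\|\to1$. By (6), the left side of (8) is at most $O(k^{-N-1})$. Multiplying (8) by $2\pi k/\delta_k^2$ gives
$$\frac{2\pi k}{\delta_k^2}\int wp_k+Q^k(F_k)-\int2\pi k(w-1)\frac{|v_k|^2}{\delta_k^2}\le o(1).\tag{9}$$

The third term is bounded by (4), and the second is bounded below by Lemma 7(a). Hence $Q^k(F_k)$ is bounded above, and $\int p_k=O(\delta_k^2/k)$. The latter bound gives $\|\operatorname{Re}v_k\|_{L^1}=O(\delta_k^2)$.

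By Lemma 7(b), we may therefore assume that $v_k/\delta_k\to i\phi$ in $L^2$. Here $\phi\in H^1$ is real, $\|\phi\|=1$, and $\phi$ has mean zero on each component. Passing to the limit in (9), we get
$$0\ \ge\ Q_\alpha(i\phi e^{i\theta_0})-\int\big(|\alpha+\tfrac12\eta^\perp|^2+W\big)\phi^2=\int|d\phi|^2.$$
This is impossible for such a $\phi$. ∎

Identity (8) also shows that every extremal section satisfies $\|f_k-f_*\|_k^2=O(k^{-N})$ for suitable $\alpha_k$ and $\zeta_k$.

## 5. Proof of Theorem 5

### 5.1. Two Lagrangians

Let $X_1,X_2$ be Lagrangian, let $d_j$ be the distance to $X_j$, and fix $a\notin X_1\cup X_2$. On $\mathbb C^n$ we use the trivial bundle, with metric given by a global potential of $\omega$. There (H) is replaced by Hörmander's estimate with the extra weight $n\log|z-a|^2$.

We construct an almost holomorphic peak section along each $X_j$. We then choose their relative phase so that they do not cancel.

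**The peak sections.** Choose maps $E_{jl}:X_j\to S^1$ representing a basis of $H^1(X_j,\mathbb Z)$. For some $q$, there are unit sections $\zeta_j$ of $L^q|_{X_j}$ and real numbers $c_{jl}$ such that
$$\nabla\zeta_j/\zeta_j=\sum\nolimits_lc_{jl}\,dE_{jl}/E_{jl}.$$
By Dirichlet's theorem, for some $b>0$ there are infinitely many $m$ and integers $n_{jl}$ with $|mc_{jl}-n_{jl}|\le m^{-b}$ for all $j,l$. Put $k=qm$.

Extend $\zeta_j$ and $E_{jl}$ to a neighbourhood of $X_j$, with $\bar\partial$ vanishing to infinite order on $X_j$ [HW]. Put
$$s_j=\chi_j\,\zeta_j^m\prod\nolimits_lE_{jl}^{-n_{jl}},$$
where the fixed cutoff $\chi_j$ equals $1$ near $X_j$ and is supported in a small neighbourhood of $X_j$ avoiding $a$.

Locally, $\sigma_j=\zeta_j\prod E_{jl}^{-c_{jl}}$ extends a parallel unit section. At points of $X_j$, the derivative $\nabla\sigma_j$ is complex linear and vanishes on $TX_j$, so it is zero. Hence $\log|\sigma_j|^2=-2\pi q\,d_j^2+O(d_j^3)$, as in [T1]. Since $s_j=\chi_j\sigma_j^m\prod E_{jl}^{mc_{jl}-n_{jl}}$, we obtain
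$$|s_j|=1\text{ on }X_j,\qquad\log|s_j|\le-kd_j^2+C_1k^{-b}d_j,\qquad\bar\partial s_j=O(k^{-\infty}).\tag{10}$$
Near $X_j$ we also have
$$\nabla s_j/s_j=O(kd_j+k^{-b}).\tag{11}$$

**Choice of phase.** Put $\epsilon=k^{-1-b}$. On $X_1\cap\{d_2\ge2C_1\epsilon\}$, estimate (10) gives $|s_2|\le1-ck^{-1-2b}$.

For large $k$, the remaining set $Y=X_1\cap\{d_2<2C_1\epsilon\}$ is covered by finitely many fixed coordinate balls of $X_1$. On each of them $s_2/s_1=|s_2|e^{ik\phi}$, where $\phi$ is bounded in every $C^r$ norm uniformly in $k$. By (11), $|d\phi|\le C\epsilon$ on $Y$.

We use Yomdin's quantitative Sard theorem [Y]. It says that for $\phi$ bounded in $C^r$ on a ball of $\mathbb R^n$, the set $\phi(\{|d\phi|\le C\epsilon\})$ is covered by $O(\epsilon^{-n/r})$ intervals of length $\epsilon$.

So the values of $\arg(s_2/s_1)$ on $Y$ lie in $O(\epsilon^{-n/r})$ arcs of length $k^{-b}$. For $r>n(1+b)/b$, the total length of these arcs tends to zero. The same argument applies on $X_2$. We can therefore choose $\theta$ so that $\pi-\theta$ is at distance at least $k^{-b}$ from all the arcs. Then $s=s_1+e^{i\theta}s_2$ satisfies
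$$|s|\ge ck^{-1-2b}\quad\text{on }X_1\cup X_2.$$

**Correction.** Solve $\bar\partial\varrho=\bar\partial s$ by (H), with $\varrho(a)=0$ and weighted $L^2$ norm $O(k^{-\infty})$. The standard interior estimate on a ball of radius $1/k$ gives
$$|\varrho(x)|^2\le C\Big(k^{2n}\int_{B(x,1/k)}|\varrho|^2+k^{-2}\sup|\bar\partial s|^2\Big)=O(k^{-\infty})$$
on $X_1\cup X_2$. Thus $s-\varrho$ is holomorphic, vanishes at $a$, and has no zero on $X_1\cup X_2$.

In $\mathbb C^n$, replace this entire function by a Taylor polynomial at $a$ of high degree. This proves (a). ∎

### 5.2. Three Lagrangians

We construct three Lagrangian graphs for which a certain winding number must be divisible by every power of $2$.

**The functions.** Write $x\in\mathbb R^2\setminus\{0\}$ as $x=r^{-1}(\cos\vartheta,\sin\vartheta)$. Choose a smooth nonincreasing function $\lambda$ on $\mathbb R$ with $\lambda(r+1)=\lambda(r)/2$ and $\lambda=2^{-m}$ near each integer $m$. Put $h_0=0$ and $h_2=\lambda(r)$.

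In the $(r,\vartheta)$-plane let
$$a_m=(m,0),\qquad b_m=(m,\pi/2),\qquad c_m=(m,\pi/4).$$
Prescribe $h_1$ as follows:

- $h_1=h_2$ near the line $\vartheta=0$;
- $h_1=0$ near the line $\vartheta=\pi/2$;
- $h_1=2^{-m-1}$ near the segment $[c_m,a_{m+1}]$;
- $h_1=h_2-2^{-m-1}$ near the segment $[c_m,b_{m+1}]$.

These lines and segments meet only at the points $a_m,b_m,c_m$, and near those points the prescriptions agree. They make $2^rh_1$ periodic in $r$ with period $1$. Using a cutoff, extend $2^rh_1$ to a smooth function on $(\mathbb R/\mathbb Z)\times(\mathbb R/2\pi\mathbb Z)$.

Every $x$-derivative of $h_j$ is then $O(r^C2^{-r})$ as $r\to\infty$. So $h_j$ extends smoothly to $x=0$ and is flat there. Multiply each $h_j$ by a cutoff equal to $1$ near $\{|x|\le1\}$ and supported in $\{|x|<2\}$.

**The tori.** Let $\ell\subset\mathbb C$ be a smooth simple closed curve containing $[-3,3]$. In the Lagrangian torus $\ell\times\ell$, replace the disc $\{|x|<2\}\subset\mathbb R^2$ by the graph $\{x+i\epsilon\nabla h_j(x)\}$. For small $\epsilon>0$ this gives embedded Lagrangian tori $X_0,X_1,X_2$. Let $K$ be their union.

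The disc has three disjoint lifts to a connected triple cover of $\ell\times\ell$. Modifying the $j$-th lift by $h_j$ gives a Lagrangian immersion of a torus with image $K$.

**The winding numbers.** Let $P$ be a polynomial with no zero on $K$. On $\{|x|\le1\}$, choose continuous logarithms $l_j(x)$ of $P(x+i\epsilon\nabla h_j(x))$ that agree at $x=0$. Put $n_{ij}=(l_j-l_i)/(2\pi\sqrt{-1})$.

Along any path on which $\nabla h_i=\nabla h_j$, the function $n_{ij}$ is a constant integer. Therefore:

- $n_{12}=0$ on the ray $\vartheta=0$;
- $n_{01}=0$ on the ray $\vartheta=\pi/2$;
- $n_{02}$ equals an integer $\nu_m$ on the circle $r=m$, for each $m\ge1$.

Since $n_{02}=n_{01}+n_{12}$, we get $n_{01}(a_{m+1})=n_{12}(b_{m+1})=\nu_{m+1}$. Moreover, $n_{01}$ is constant on $[c_m,a_{m+1}]$, and $n_{12}$ is constant on $[c_m,b_{m+1}]$. Evaluating at $c_m$ gives
$$\nu_m=n_{01}(c_m)+n_{12}(c_m)=2\nu_{m+1}.$$
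The $\nu_m$ are integers, so they all vanish.

**The hull.** Since $h_2$ is radial, $\nabla h_2(t,0)=(y(t),0)$. On $[\frac12,1]$ the function $y$ is nonnegative, is not identically zero, and vanishes at both ends. The planar region
$$\Delta=\{(t+is,0):\ \tfrac12<t<1,\ 0<s<\epsilon y(t)\}$$
is enclosed by a loop that runs along $X_0$ and returns along $X_2$. The winding number of $P$ along this loop is $\pm(\nu_1-\nu_2)=0$. By the argument principle, $P$ has no zero in $\Delta$.

Thus every algebraic hypersurface that meets $\Delta$ also meets $K$. But $\Delta$ is a nonempty open subset of a complex line, so it is not contained in a finite union of totally real submanifolds. Hence $K$ is not rationally convex.

For $n>2$, take the product with $\ell^{\,n-2}$. This proves (b). ∎
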